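# Quantizing symplectic micromorphisms with a difference of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Weinstein showed that the semiclassical Fourier integral operators attached to symplectic micromorphisms form a category, with a wave front functor and a total symbol calculus. We give a short, self-contained proof, for germs and on arbitrary manifolds. An explicit factorization of the phase and a rescaling replace the stationary phase theorem. The additivity of the action replaces the calculus of generating families.

## 1. Introduction

Cattaneo, Dherin and Weinstein [3] attach an operator $Q(V,a)$ to a symplectic micromorphism $V$ carrying a half-density germ $a$. Their main theorem, assembled in §§4.2–4.4 and §5.1 of [3], has three assertions. These operators form a category, the wave front $Q(V,a)\mapsto V$ is a functor, and the total symbol is inverse to $Q$.

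**Previous proofs.** The proof in [3] builds on [1, 2]. It uses deformations of conormal bundles, Weinstein's Lagrangian neighborhood theorem, composition and reduction of generating families, and stationary phase with parameters. The composition law is worked out on open subsets of Euclidean space. On manifolds, [3] appeals to the general composition theorem for Fourier integral operators and remarks that the symbol calculus extends. I know of no other proof for germs.

There is also a formal theory, in which generating functions are power series in the momenta. Voronov [8, 9] composes such "quantum thick morphisms" using formal stationary phase. Karabegov [6] treats the related formal oscillatory distributions by factorization in pronilpotent groups. Shemyakova and Voronov [7] relate the operators of [3] to formal $\hbar$-differential operators over a map. These arguments concern Taylor series, so they do not give the theorem for germs.

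**What is new.** The contribution is the proof, which makes two simplifications.

1. The analysis rests on one identity. For symmetric matrices $A,B,X$ with $X-XAX=B$,
$$p\cdot v-Ap\cdot p-Bv\cdot v=(p-Xv)\cdot\bigl(v-A(p+Xv)\bigr).\tag{1}$$
Take the two factors as variables and rescale one by $\hbar$. The oscillatory integral is then visibly smooth at $\hbar=0$. No Gaussian integral, signature, stationary phase remainder estimate or Borel summation is needed.

2. The geometry rests on one function, the primitive $S$ of $\eta\,dy-\xi\,dx$ on $V$. It gives the generating function by a formula, and it adds under composition. No generating families or Lagrangian neighborhood theorem are needed, and manifolds are treated directly.

We use only calculus on manifolds and Fourier inversion. No result of [1, 2, 3] is assumed.

Several ideas are borrowed. Testing operators on oscillating functions goes back to Hörmander [4], and Voronov uses it in this setting. Reading symbols off plane waves in normal coordinates is as in Widom's calculus [10]. The statement of Lemma 2 is a special case of stationary phase, and (1) is an explicit substitute for the Morse lemma with parameters used in [5].

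## 2. Micromorphisms

Each manifold $M$ carries a fixed *micro exponential*. This is a germ $\Psi:TM\to M$ along the zero section with $\Psi_x(0)=x$ and $d_0\Psi_x=\mathrm{id}$. We write $(x,\xi)\in T^*M$, $(y,\eta)\in T^*N$, $(z,\zeta)\in T^*R$, and $m=\dim M$, $n=\dim N$.

A *micromorphism* $V:T^*M\to T^*N$ over a smooth map $\phi:N\to M$ is a germ of Lagrangian submanifold of $\overline{T^*M}\times T^*N$ along the *core* $\{(\phi(y),0;y,0)\}$. At the core it must be transverse to the product of the zero section of $T^*M$ and the fibre of $T^*N$. In charts, this says that $(\xi,y)$ are local coordinates on $V$.

For $(x,\xi;y,\eta)$ near the core, define $v\in T_{\phi(y)}M$ and $p\in T^*_{\phi(y)}M$ by
$$x=\Psi_{\phi(y)}(v),\qquad p=\xi\circ d_v\Psi_{\phi(y)}.$$
At the core $dp=d\xi$. Thus $(p,y):V\to\phi^*T^*M$ is a local diffeomorphism along the core, which it maps diffeomorphically onto the zero section. By the inverse function theorem along a submanifold, it identifies $V$ with the germ of $\phi^*T^*M$ along the zero section.

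The form $\eta\,dy-\xi\,dx$ is closed on $V$ and vanishes on the core. Integrating along rays in $p$ gives a unique germ $S$, the *action*, with
$$dS=\eta\,dy-\xi\,dx,\qquad S=0\text{ on the core}.$$
The *generating function* of $V$ is
$$f(p,y)=S+p\cdot v.$$

**Lemma 1.**

(a) On $V$ we have $v=\partial_pf$. The map $V\mapsto f$ is a bijection from micromorphisms over $\phi$ to real germs on $\phi^*T^*M$ with $f=0$ and $\partial_pf=0$ at $p=0$.

(b) Let $V_1:T^*M\to T^*N$ and $V_2:T^*N\to T^*R$ be micromorphisms over $\phi$ and $\psi$. The relation $V_2\circ V_1$ is a micromorphism over $\phi\circ\psi$, with action $S_1+S_2$.

*Proof.* (a) In a local frame of $\phi^*TM$, write $x=x(v,y)$. Then $(p,v,y,\eta)$ are coordinates on the ambient space, and
$$\eta\,dy-\xi\,dx+d(p\cdot v)=v\,dp+(\eta-\xi\,\partial_yx)\,dy.$$
So $V$ is the locus where this form equals the ambient covector $df(p,y)$, namely
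$$v=\partial_pf,\qquad \eta=\partial_yf+\xi\,\partial_yx.$$
Conversely, for any $f$ as in the statement, this locus is independent of the frame, is a graph over $(p,y)$, and contains the core. On it, $\eta\,dy-\xi\,dx=d(f-p\cdot v)$. Hence it is a micromorphism with generating function $f$.

(b) Represent $V_1,V_2$ by small closed disc bundles. For a composable pair of points, $\xi=0$ forces $\eta=0$, and then $y=\psi(z)$. By compactness, when $(\xi,z)$ is near $(0,z_0)$, both points are near the corresponding core points.

There $V_1$ gives $\eta=\eta_1(\xi,y)$ and $V_2$ gives $y=y_2(\eta,z)$. The matching condition is
$$\eta=\eta_1\bigl(\xi,y_2(\eta,z)\bigr).$$
The right side vanishes identically at $\xi=0$, so there is a unique small solution $\eta(\xi,z)$, and it is smooth. Thus $V_2\circ V_1$ is locally a graph over $(\xi,z)$ containing the core. On it, $d(S_1+S_2)=\zeta\,dz-\xi\,dx$, so it is Lagrangian with action $S_1+S_2$. ∎

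## 3. The theorem

Amplitudes are smooth in all variables, including $\hbar\in[0,1]$. They are taken modulo *flat* amplitudes, whose Taylor series in $\hbar$ at $0$ vanish identically. We write $\equiv$ for this equivalence.

An *enhanced micromorphism* is a pair $E=(V,a)$, where the amplitude
$$a=a(p,y,\hbar)\,|dp\,dy|^{1/2}$$
is a half-density germ on $V$ along the core.

For a half-density $u$ on $M$, write $\Psi_{\phi(y)}^*u=u_y(v)\,|dv|^{1/2}$ in a local frame. The operator of [3] is
$$Q(V,a)u\,(y)=\frac{|dy|^{1/2}}{(2\pi\hbar)^m}\iint e^{\frac i\hbar(f(p,y)-p\cdot v)}\,a(p,y)\,u_y(v)\,\chi\,dp\,dv.\tag{2}$$
Here $\chi$ is a cut-off with small support in $(p,v)$, equal to $1$ near $p=v=0$. Both $a\,u_y$ and $dp\,dv$ are independent of the frame. Formula (2) is the integral of [3] after the substitution $x=\Psi_{\phi(y)}(v)$, with the sign and normalization of its §4.4.

In [3] the operators act on $\mathcal H(M)$, the formal power series in $\hbar$ with half-density coefficients. That space cannot distinguish a germ from its Taylor series (see §6), so we let them act on a larger class.

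A *wave* at $x_0\in M$ is a pair $(g,b)$ of germs at $(t,x)=(0,x_0)$, with $t\in\mathbb R^k$ for some $k\ge0$. We write it as
$$u=b(t,x,\hbar)\,e^{ig(t,x)/\hbar}.$$
The amplitude $b$ is a half-density in $x$. The phase $g$ is real and satisfies $g(0,\cdot)=0$. Waves with $k=0$ are the germs of elements of $\mathcal H(M)$, so every identity proved for waves holds on $\mathcal H(M)$.

An *operator over $\phi$* is a family of maps, indexed by $y_0\in N$, from waves at $\phi(y_0)$ to waves at $y_0$. Such operators compose as maps.

The *plane waves* $e_{p,y'}$ are defined by
$$\Psi_{\phi(y')}^*e_{p,y'}=e^{ip\cdot v/\hbar}|dv|^{1/2}.$$
Together they form one wave at $\phi(y_0)$, with parameter $t=(p,y'-y_0)$. The *total symbol* of an operator $T$ over $\phi$ is the phase and amplitude of
$$\sigma(T)(p,y)=(Te_{p,y'})(y)\big|_{y'=y}.$$

**Theorem.** Formula (2) defines an operator over $\phi$, independent of cut-offs and representatives. Moreover:

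1. **Symbol.** We have
$$\sigma\bigl(Q(V,a)\bigr)\equiv a(p,y)\,e^{if(p,y)/\hbar}\,|dy|^{1/2}.\tag{3}$$
Hence $Q$ is injective. If $Q(V,a)u=O(\hbar^\infty)$ for every wave $u$, then $a\equiv0$ as a germ.

2. **Identity.** The diagonal of $T^*M$, enhanced with the Liouville half-density, is sent to the identity operator.

3. **Composition.** For composable $(V_1,a_1)$ and $(V_2,a_2)$ there is a unique enhancement $a$ of $V_2\circ V_1$ with
$$Q(V_2,a_2)\,Q(V_1,a_1)=Q(V_2\circ V_1,a).$$

4. **Local formulas.** On open subsets of Euclidean spaces with $\Psi_x(v)=x+v$, associate to a micromorphism over $\phi$ the function $p\cdot\phi(y)+f(p,y)$. Call these functions $F_1,F_2,F$ for $V_1,V_2,V_2\circ V_1$, and put
$$\Theta=F_1(p,y)-q\cdot y+F_2(q,z).$$
Then $F(p,z)$ is the critical value of $\Theta$ in $(q,y)$ near $(0,\psi(z))$. With a cut-off $\chi$ at that point,
$$a(p,z)\equiv\frac1{(2\pi\hbar)^n}\iint e^{\frac i\hbar(\Theta-F)}a_1(p,y)\,a_2(q,z)\,\chi\,dq\,dy.$$

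5. **Products.** With product exponentials, $Q(E\otimes E')=Q(E)\otimes Q(E')$, and $\otimes$ commutes with composition.

Consequently the operators $Q(V,a)$ form a category, and so do the enhanced micromorphisms. The functors $Q$ and $\sigma$ are mutually inverse, and $\mathrm{WF}:Q(V,a)\mapsto V$ is a functor.

## 4. The difference of squares

Let $f(p,s)$ and $g(v,s)$ be real and smooth, for $p,v\in\mathbb R^m$ and a parameter $s$ near $0$. Assume that $\partial_pf(0,0)=0$ and $g(\cdot,0)=0$. Put
$$\Phi=f(p,s)-p\cdot v+g(v,s).$$
The critical point equations are $v=\partial_pf$ and $p=\partial_vg$. At $s=0$ the second is just $p=0$. So the implicit function theorem gives a unique critical point $(p_s,v_s)$ near the origin, smooth in $s$. Let $\Phi_s$ be the critical value.

**Lemma 2.** Let $c(p,v,s,\hbar)$ be smooth and supported in a fixed compact set in $(p,v)$. For small $s$ and $\hbar>0$, define $\tilde c$ by
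$$\frac1{(2\pi\hbar)^m}\iint e^{i\Phi/\hbar}c\,dp\,dv=e^{i\Phi_s/\hbar}\,\tilde c(s,\hbar).$$

(a) The function $\tilde c$ is smooth up to $\hbar=0$.

(b) If the Taylor series of $c$ in $(p,v,\hbar)$ vanishes at $(p_s,v_s,0)$, then $\tilde c(s,\cdot)$ is flat.

(c) Suppose that, near the critical point, either $g$ is linear in $v$ and $c$ is independent of $v$, or $f=0$ and $c$ is independent of $p$. Then $\tilde c\equiv c(p_s,v_s,s,\hbar)$.

*Proof.* Translate the critical point to the origin. Taylor's formula with integral remainder gives
$$\Phi-\Phi_s=Ap\cdot p-p\cdot v+Bv\cdot v,$$
where $A(p,s)$ and $B(v,s)$ are smooth symmetric matrices and $B(\cdot,0)=0$.

Fix a closed ball whose interior contains the support of $c$. For small $s$ we have $4\|A\|\|B\|<1$ on the ball. Let $\kappa_j\le4^j$ be the Catalan numbers, and set
$$X=\sum_{j\ge0}\kappa_j\,B(AB)^j=B+BAB+2BABAB+\cdots.$$
This matrix is smooth and symmetric, and the Catalan recursion says that $X=B+XAX$. Identity (1) holds because its right side expands to $p\cdot v-Ap\cdot p-(X-XAX)v\cdot v$. Therefore
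$$\Phi-\Phi_s=-P\cdot W,\qquad P=p-Xv,\quad W=v-A(p+Xv).$$

At $s=0$ the map $(p,v)\mapsto(P,W)$ is the shear $(p,\,v-A(p,0)p)$, a diffeomorphism of $\mathbb R^{2m}$. For small $s$ it is $C^1$-close to this shear on the ball, so it embeds the ball. It also fixes the origin.

Write $c\,dp\,dv=c^\sharp\,dP\,dW$, with $c^\sharp$ smooth and compactly supported, and let
$$\hat c(w,W,s,\hbar)=\int e^{-iP\cdot w}c^\sharp(P,W,s,\hbar)\,dP.$$
The substitution $W=\hbar w$ gives the exact formula
$$\tilde c(s,\hbar)=\frac1{(2\pi)^m}\int\hat c(w,\hbar w,s,\hbar)\,dw.$$
All derivatives of $\hat c$ decrease rapidly in the first argument, uniformly in the others. We may therefore differentiate under the integral, which proves (a).

Differentiating at $\hbar=0$ and using Fourier inversion shows that the Taylor series of $\tilde c$ in $\hbar$ is that of
$$\sum_\alpha\frac{(-i\hbar)^{|\alpha|}}{\alpha!}\,\partial_P^\alpha\partial_W^\alpha c^\sharp(0,0,s,\hbar).$$
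This proves (b).

For (c), work near the origin. In the first case $B=X=0$ and $(P,W)=(p,\,v-A(p,s)p)$. In the second, $A=0$ and $(P,W)=(p-B(v,s)v,\,v)$. The Jacobian is $1$ in both cases, and $c^\sharp$ is independent of $W$ or of $P$ respectively. Only the term $\alpha=0$ survives. ∎

## 5. Proof of the theorem

### Waves go to waves

Let $u=be^{ig/\hbar}$ be a wave at $\phi(y_0)$. Apply Lemma 2 to (2), with $s=(t,y-y_0)$ and
$$\Phi=f(p,y)-p\cdot v+g\bigl(t,\Psi_{\phi(y)}(v)\bigr).$$
To define the first and last terms for all $p$ and $v$, multiply them by bump functions equal to $1$ near the support of $\chi$.

By Lemma 1(a), the critical point equations describe a point $\lambda=(x,\xi;y,\eta)\in V$ satisfying
$$\xi=d_xg(t,x).\tag{4}$$
So for $(t,y)$ near $(0,y_0)$ there is exactly one such point $\lambda(t,y)$ near the core point over $y_0$. Since $f-p\cdot v=S$ on $V$, the critical value $g'$ satisfies
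$$g'(t,y)=g(t,x)+S(\lambda),\qquad d_yg'=\eta.\tag{5}$$
The second formula follows from the first, because at fixed $t$ we have $dg'=\xi\,dx+(\eta\,dy-\xi\,dx)$.

At $t=0$ the point $\lambda$ lies in the core, so $g'(0,\cdot)=0$. By Lemma 2(a), $Q(V,a)u$ is a wave with phase $g'$. By Lemma 2(b), it is unaffected by changes of cut-off and by flat changes of $a$ or $b$. Shrinking the cut-off shows that it depends only on germs.

### Symbol and identity

For the plane wave $e_{p_0,y}$, evaluated at $y$, the phase is
$$\Phi=f(p,y)-p\cdot v+p_0\cdot v.$$
The critical point has $p=p_0$, and the critical value is $f(p_0,y)$. The first case of Lemma 2(c) gives (3). Since $f$ determines $V$, part 1 follows.

For the diagonal, $v=0$ and $S=0$, so $f=0$. In a coordinate frame $a=1$. The second case of Lemma 2(c) gives $Qu(y)\equiv u_y(0)|dy|^{1/2}=u(y)$. This is part 2.

### Composition

Put $Q_j=Q(V_j,a_j)$, $T=Q_2Q_1$, $V=V_2\circ V_1$ and $\theta=\phi\circ\psi$. Let $S$ and $f$ be the action and generating function of $V$. In this subsection, $e_{p,z}$ and $u_z$ are taken with respect to $\theta$.

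*The phase.* Let $u$, $Q_1u$ and $Tu$ have phases $g$, $g'$ and $g''$. Condition (4) for $Q_2$ selects the point $\lambda_2=(y,\eta;z,\zeta)\in V_2$ with $\eta=d_yg'(t,y)$. By (5), it is composable with $\lambda_1(t,y)\in V_1$. Their composite $\lambda\in V$ satisfies (4), and by Lemma 1(b),
$$g''=g+S_1(\lambda_1)+S_2(\lambda_2)=g+S(\lambda).$$
So $T$ acts on phases exactly as any $Q(V,a)$ does.

*The amplitude.* In particular $T$ sends plane waves to waves, and the phase of $\sigma(T)$ is $f$. For small $p$, define $a$ by
$$(Te_{p,z})(z)=a(p,z)\,e^{if(p,z)/\hbar}\,|dz|^{1/2}.\tag{6}$$
This gives a smooth amplitude near each point $(0,z_0)$, and the same cut-offs serve at all nearby points. Other cut-offs change its germ by a flat amplitude. A change of frame leaves $a\,|dp\,dz|^{1/2}$ unchanged, because $|dv\,dp|^{1/2}$ is invariant. A partition of unity on $R$ therefore patches these amplitudes into an enhancement $a$ of $V$.

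*Plane waves determine $T$.* Fix a wave $u$ at $\theta(z_0)$ and a small cut-off $\rho(v)$. Put
$$\hat u_z(p)=\int e^{-ip\cdot v/\hbar}\rho(v)\,u_z(v)\,dv.$$
For $z$ near $z_0$, Fourier inversion gives
$$u=\frac1{(2\pi\hbar)^m}\int\hat u_z(p)\,e_{p,z}\,dp$$
on a fixed compact neighborhood $K$ of $\theta(z_0)$.

Choose the cut-offs in $Q_1$, and then in $Q_2$, small enough to serve for both $u$ and the plane waves, and so that $T$ uses only values on $K$. Then $T$ is an integral operator with kernel $O(\hbar^{-m-n})$. Hence
$$Tu(z)=\frac1{(2\pi\hbar)^m}\int\hat u_z(p)\,(Te_{p,z})(z)\,dp,\tag{7}$$
where $(Te_{p,z})(z)=O(\hbar^{-m-n})$ uniformly for $p\in\mathbb R^m$.

Choose $\varepsilon>0$ so that, with these cut-offs, (6) defines a representative of $a$ on $|p|<3\varepsilon$. For small $t$, the phase of $u_z$ has gradient at most $\varepsilon$ on the support of $\rho$. For $|p|\ge2\varepsilon$, the phase in the integral defining $\hat u_z(p)$ then has gradient at least $|p|/2$. Repeated integration by parts gives
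$$|\hat u_z(p)|\le C_j(\hbar/|p|)^j\qquad(|p|\ge2\varepsilon,\ j\ge0).$$

So, at a cost of $O(\hbar^\infty)$, we may insert in (7) a cut-off $\chi(p)$ equal to $1$ on $|p|\le2\varepsilon$ and supported in $|p|<3\varepsilon$. By (6), the result is exactly formula (2) for $Q(V,a)u$, with cut-off $\chi(p)\rho(v)$.

Thus the waves $Tu$ and $Q(V,a)u$ have the same phase, and their amplitudes differ by a flat one. This proves $T=Q(V,a)$. Uniqueness of $a$ follows from part 1, so part 3 holds.

### The remaining statements

In the Euclidean case $e^{ip\cdot x/\hbar}=e^{ip\cdot\phi(y)/\hbar}e_{p,y}$, so (3) reads
$$Q_1e^{ip\cdot x/\hbar}\equiv a_1e^{iF_1/\hbar}.$$
The same formula holds for $Q(V,a)$. Part 3 now gives
$$ae^{iF/\hbar}\equiv Q_2\bigl(a_1e^{iF_1/\hbar}\bigr).$$
The phase and the amplitude of this identity are the two formulas of part 4.

The product $E\otimes E'=(V\times V',aa')$ has generating function $f+f'$. With a product cut-off, the kernel in (2) is the tensor product of the two kernels. Plane waves on a product also factor. Hence $(E_2\otimes E_2')\circ(E_1\otimes E_1')$ and $(E_2\circ E_1)\otimes(E_2'\circ E_1')$ have the same symbol and are equal. This is part 5.

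Finally, parts 2 and 3 show that the operators $Q(V,a)$ contain the identities and are closed under composition of maps. So they form a category. Since $Q$ is injective, enhanced micromorphisms inherit associativity and units, and $Q$ is an isomorphism of categories with inverse $\sigma$. Parts 2 and 3 also say that $\mathrm{WF}$ is a functor. ∎

## 6. Two points in the formulation

**Injectivity.** In [3] it is asserted that $Q(V,a)=0$ implies $a\equiv0$. Part 1 proves this for germs. It is necessary to test on more than $\mathcal H(M)$, for the following reason.

*The operator $Q(V,a)$ vanishes on $\mathcal H(M)$ if and only if the Taylor series of $a$ in $(p,\hbar)$ vanishes at $p=\hbar=0$ for every $y$.*

Indeed, on $\mathcal H(M)$ the critical point is $p=v=0$, so Lemma 2(b) gives the "if" direction. Conversely, apply $(-i\hbar\partial_p)^\alpha$ to (3) at $p=0$. The left side becomes $Q(V,a)u(y)$, where $u$ is an $\hbar$-independent half-density equal to $v^\alpha|dv|^{1/2}$ near $\phi(y)$. Thus every $p$-derivative of $ae^{if/\hbar}$ at $p=0$ is $O(\hbar^\infty)$. By Leibniz's rule, the same holds for $a$.

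For example, the nonzero germ $a=e^{-1/p^2}$ acts as zero on $\mathcal H(\mathbb R)$. That only Taylor series matter on $\mathcal H(M)$ was noted in [7].

**The wave front.** By (4) and (5), $V$ is the relation along which $Q(V,a)$ transports the differentials of phases. A wave records its phase, but this adds information only where the amplitude is flat. Indeed, suppose that $be^{ig/\hbar}-b'e^{ig'/\hbar}=O(\hbar^\infty)$ at a point where $b$ is not flat. Then $e^{i(g-g')/\hbar}$ converges as $\hbar\to0$, so $g=g'$ there.

By (3), the values of the operator alone therefore determine $V$ on the support of $a$. Elsewhere $V$ must be recorded, since $a=0$ gives the zero operator for every $V$. The same convention is implicit in [3], where operators come in classes indexed by their wave fronts.
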